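\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rek}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\foh}{\tfrac{1}{2}}
\newcommand{\hf}{\widehat{f}}
\newcommand{\hfo}{\widehat{f_1}}
\newcommand{\hft}{\widehat{f_2}}
\newcommand{\av}[2]{\big\langle #1 \big\rangle_{#2}}
\newcommand{\soe}{SO(\mathrm{even})}
\newcommand{\soo}{SO(\mathrm{odd})}

\begin{document}

\title[Densities for Rational Families via Positivity]{$1$- and $2$-Level Densities for Rational Families of Elliptic Curves: A Short Proof via Positivity}
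\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming GRH and the square-free sieve, Miller \cite{Mil2} showed that the $1$- and $2$-level densities of a rational one-parameter family of elliptic curves of rank $r$ are, for small support, the orthogonal densities of Katz and Sarnak together with the contribution of $r$ central zeros. We give a short proof. One fourth moment bound, for a non-negative test function of very small Fourier support, controls both the sieve and the variation of the conductors. The conductors need not be monotone, no passage to a subsequence is required, and the admissible support for the $2$-level density doubles.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{$n$-Level Densities}

Katz and Sarnak \cite{KS} predict that the zeros near the central point in a family of $L$-functions are distributed like the eigenvalues near $1$ in a classical compact group. For elliptic curves the group should be orthogonal, its type depending on the signs of the functional equations.

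Let $E_t$ be an elliptic curve over $\Q$ with conductor $C(t)$ and sign $\epsilon_t$. Under GRH the non-trivial zeros of its normalized $L$-function are $\foh+i\gamma_t^{(j)}$, with $\gamma_t^{(j)}$ real and $\gamma_t^{(-j)}=-\gamma_t^{(j)}$. The index $j$ runs over the non-zero integers if $\epsilon_t=1$, and over all integers if $\epsilon_t=-1$. The \emph{$n$-level density} of a finite set $\cF$ of parameters is
\begin{equation}
D_{n,\cF}(f_1,\dots,f_n)=\frac1{|\cF|}\sum_{t\in\cF}\ \sum_{\substack{j_1,\dots,j_n\\ j_i\ne\pm j_k}}\ \prod_{i=1}^n f_i\Big(\frac{\log C(t)}{2\pi}\gamma_t^{(j_i)}\Big).
\end{equation}
Here and below a \emph{test function of support $\sigma$} is an even Schwartz function $f$ whose transform $\hf(u)=\int f(x)e^{-2\pi ixu}dx$ is supported in $(-\sigma,\sigma)$. By linearity we may take $f$ real.

In this definition each curve is rescaled by its own conductor. With one scale for the whole family, as in \cite{Yo} and parts of \cite{Mil1}, the sum over the family passes through the test function in the Explicit Formula and acts directly on the coefficients. With individual scales it does not. This obstacle is discussed in \cite[Remark 4.4]{DM} and \cite[\S2.3]{GM}. For one-parameter families it was overcome by Miller \cite{Mil1,Mil2}, and we know of no other proof of his theorem.

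\subsection{Results}

For a family with discriminant $\Delta(T)$, let $D(T)$ be the product of the distinct irreducible factors of $\Delta(T)$. An integer $t$ is \emph{good} if $D(t)$ is square-free apart from the fixed square divisor of $D$, and $\cF$ is the set of good $t\in[N,2N]$. We prove the following; the formulas are in Theorem \ref{thmmain}.

\medskip
\noindent\textbf{Rational Surfaces Density Theorem:} \emph{Take a rational elliptic surface with non-constant $j$-invariant and rank $r$ over $\Q(T)$. Assume GRH, and assume the ABC or Square-Free Sieve Conjecture if some irreducible factor of $\Delta$ has degree at least $4$. Along a suitable progression, the conductors at large good $t$ are the values of a polynomial, say of degree $m$.}

\emph{For support $\sigma_1<\frac2{3m}$ at level one, and $\sigma_1+\sigma_2<\frac2{3m}$ at level two, the densities are the orthogonal ones plus the contribution of $r$ central zeros. At level two the group is $\soe$, $O$ or $\soo$ when the signs are all even, equidistributed or all odd. This holds both along the progression and for the full set of good $t$.}
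\medskip

In \cite[Theorem 5.8]{Mil2} the densities are obtained along a progression, for $\sigma_1<\min(\frac12,\frac2{3m})$ and $\sigma_1+\sigma_2<\frac1{3m}$.

Miller keeps $\log C(t)$ inside the sums over primes. He makes the conductor a monotone polynomial, expands the square-free condition into progressions of growing modulus, and treats five types of prime sums by Taylor expansion, repeated partial summation and bounded variation. The tail of the sieve requires the same analysis again with four primes, which halves the $2$-level support.

We deal with both difficulties on the side of the zeros. Any test function $f$ has a majorant $g$, of support \emph{as small as we please}, such that
\[
|f(x)|\le g(x),\qquad |f(\lambda x)-f(x)|\le|\lambda-1|\,g(x)\quad(\foh\le\lambda\le2).
\]
Since the support is small, the sum of $g$ over the zeros has bounded fourth moment. The second inequality then lets us replace $\log C(t)$ by $m\log N$. The first lets us ignore any set of parameters of small density, so that the sieve reduces to progressions of \emph{fixed} modulus. Neither step restricts the support of $f$. What is left is to find the mean and covariance of sums of independent random variables.

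The tools are not new. Majorants of small Fourier support appear in Rudnick and Sarnak \cite{RS}, who also had to pass between two normalizations of zeros, and in Rubinstein \cite{Ru}. Miller uses them to discard the error term of the Explicit Formula \cite[Appendix D]{Mil2}, and Rodgers \cite[\S4]{Ro} uses them to bound moments of sums over zeros of $\zeta(s)$. The comparison with independent variables is the one familiar from moment proofs of the Erd\H{o}s--Kac theorem, and truncating a square-free sieve at a fixed level is standard. From \cite{Mil2} we keep the arithmetic inputs, the removal of small primes, the use of Cauchy--Schwarz on the tail of the sieve, the identity \eqref{eqexpand}, and the idea of the conductor computation. Our contribution is to combine these so that one moment bound replaces the analysis of \cite[\S5]{Mil2}.

\subsection{Structure of the Paper}

Section \ref{secprelim} states the hypotheses, the results we quote, and three elementary lemmas which are proved in the appendices. Section \ref{seckernels} evaluates the predicted densities. Section \ref{secexp} expresses sums over zeros as sums over primes, and Section \ref{seccalc} proves the theorem. Two examples follow. No result of \cite{Mil2} is assumed.

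\section{Elliptic Curve Preliminaries}\label{secprelim}

\subsection{Definitions}

Fix a rational elliptic surface
\[
\cE:\ y^2+a_1(T)xy+a_3(T)y=x^3+a_2(T)x^2+a_4(T)x+a_6(T),\qquad a_i\in\Z[T],
\]
with discriminant $\Delta$, non-constant $j$-invariant, and rank $r$ over $\Q(T)$. Let $E_t$ be the fibre at $t\in\Z$, and let $p+1-a_t(p)$ be the number of projective solutions of its equation modulo $p$. Then $a_t(p)$ depends only on $t$ modulo $p$, and $|a_t(p)|\le2\sqrt p$.

The letter $F$ runs over the distinct non-constant primitive irreducible factors of $\Delta$, taken with positive leading coefficient. Put $D=\prod_FF$; any non-zero integer multiple of this product is also allowed. Let $B$ be the largest square dividing every value $D(t)$. We call $t$ \emph{good} if $D(t)/B$ is square-free, and set
\[
\cF=\{t\in[N,2N]:t\text{ good}\},\qquad N(\cF,-1)=\frac{\#\{t\in\cF:\epsilon_t=-1\}}{|\cF|}.
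\]
Let $e_F$ be $0$, $1$ or $2$ according as $\cE/\Q(T)$ has good, multiplicative or additive reduction at the place $F$. Put
\[
m=\sum_Fe_F\deg F,\qquad L=m\log N,\qquad \lambda_t=\frac{\log C(t)}{L},\qquad u_p=\frac{\log p}{L}.
\]
We write $\av{h}{\mathcal A}$ for the mean of $h(t)$ over $t\in\mathcal A\cap[N,2N]$. Limits are taken as $N\to\infty$. Implied constants may depend on $\cE$, $D$ and the test functions.

\subsection{Assumptions}

We assume GRH for the $L$-functions of elliptic curves over $\Q$, together with the following statement for each $F$.

\medskip
\noindent\textbf{Square-Free Sieve.} \emph{Only $o(N)$ integers $t\in[N,2N]$ have $p^2\mid F(t)$ for some prime $p>N$.}
\medskip

This is a theorem when $\deg F\le3$ \cite[Chapter 4]{Ho}, and it follows from ABC in every degree \cite{Gr}; see also \cite[\S2.2]{He}. The Square-Free Sieve Conjecture as stated in \cite{Mil2} has $p>\log N$, and so implies it as well. The Birch and Swinnerton-Dyer conjecture serves only to interpret the answer.

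\subsection{Explicit Formula}

Let $E/\Q$ be an elliptic curve of conductor $C$. Write its Euler factors as $(1-\alpha_pp^{-s})^{-1}(1-\beta_pp^{-s})^{-1}$, so that $|\alpha_p|,|\beta_p|\le\sqrt p$, with $\alpha_p+\beta_p=a_E(p)$ and $\alpha_p\beta_p=p$ at primes of good reduction. As $E$ is modular, the Explicit Formula (\cite{Mes}, \cite[\S4]{ILS}) gives, for any $L\ge1$,
\begin{equation}\label{eqef}
\sum_\gamma f\Big(\frac{L\gamma}{2\pi}\Big)=\frac{\log C}{L}\hf(0)-2\sum_p\sum_{k\ge1}\frac{\alpha_p^k+\beta_p^k}{p^k}\,u_p\hf(ku_p)+O\Big(\frac1L\Big).
\end{equation}
The implied constant depends only on $f$.

\subsection{Sums of $a_t(p)$}

Put $A_k(p)=\sum_{t\bmod p}a_t(p)^k$. We say that a sequence $c_p$ \emph{has mean} $c$ if $\sum_{p\le x}c_p\log p=cx+o(x)$. We quote the same two theorems as \cite{Mil2}.

\begin{thm}[Rosen--Silverman \cite{RSi}]\label{thmrs}
For a rational elliptic surface of rank $r$ over $\Q(T)$, the sequence $-A_1(p)/p$ has mean $r$.
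\end{thm}

\begin{thm}[Deligne, Michel; see {\cite[Proposition 1.1]{Mi}}]\label{thmmichel}
If the $j$-invariant is non-constant, then $A_1(p)\ll p$ and $A_2(p)=p^2+O(p^{3/2})$.
\end{thm}

By the Prime Number Theorem, $A_2(p)/p^2$ therefore has mean $1$. Means enter through the next lemma, proved in Appendix \ref{appprimes}.

\begin{lem}[Prime Sums]\label{lemprimes}
If $c_p$ has mean $c$, and $h$ is smooth and compactly supported, then
\[
\sum_{p>L}c_p\,\frac{u_p}{p}\,h(u_p)\ \longrightarrow\ c\int_0^\infty h(u)\,du.
\]
\end{lem}

\subsection{Sieving and Conductors}

The following are proved in Appendices \ref{appsieve} and \ref{appcond}.

\begin{lem}[Sieving]\label{lemsieve}
We have $|\cF|\sim\delta N$ with $\delta>0$. Suppose that real functions $h_N$ satisfy $\av{h_N^2}{\Z}\ll1$, and that $\av{h_N}{a+q\Z}$ tends to the same limit $\ell$ for every fixed $a$ and $q\ge1$. Then $\av{h_N}{\cF}\to\ell$.
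\end{lem}

\begin{lem}[Conductors]\label{lemcond}
We have $m\ge1$, and for good $t$
\[
C(t)=\kappa(t)\prod_F|F(t)|^{e_F},
\]
where $\kappa$ takes finitely many positive values. In particular $\lambda_t=1+O(1/L)$ for $t\in\cF$. For each good $t_0$ there is a $c\ge1$ such that $\kappa(t)=\kappa(t_0)$ for all good $t\equiv t_0\bmod c$.
\end{lem}

The last assertion is part of Miller's theorem, but we do not need it to calculate the densities.

\section{$1$- and $2$-Level Density Kernels for the Orthogonal Groups}\label{seckernels}

Both the predictions and our results are expressed through
\begin{align}
\mu_r(f)&=\hf(0)+(r+\foh)f(0),\nonumber\\
V(f_1,f_2)&=2\int_{-\infty}^\infty|u|\hfo(u)\hft(u)\,du,\label{eqdefs}\\
Q_r(f_1,f_2)&=\mu_r(f_1)\mu_r(f_2)+V(f_1,f_2)-2\mu_r(f_1f_2).\nonumber
\end{align}
Multiplying out gives
\begin{equation}\label{eqrzeros}
Q_r=Q_0+(r^2-r)f_1(0)f_2(0)+r\hfo(0)f_2(0)+rf_1(0)\hft(0).
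\end{equation}

Let $K(x)=\frac{\sin\pi x}{\pi x}$ and $K_\pm(x,y)=K(x-y)\pm K(x+y)$. By \cite{KS}, the $n$-level density of $\soe$ is $\det(K_+(x_i,x_j))$, and that of $\soo$ is
\[
\det(K_-(x_i,x_j))+\sum_k\delta_0(x_k)\det(K_-(x_i,x_j))_{i,j\ne k}.
\]
The density of $O$ is the average of the two. We verify the evaluation recorded in \cite[\S3]{Mil2}.

\begin{lem}[Orthogonal Densities]\label{lemkernels}
For support less than $1$, all three $1$-level densities equal $\mu_0(f)$. For $\sigma_1+\sigma_2<1$, the $2$-level densities of $\soe$, $O$ and $\soo$ equal $Q_0(f_1,f_2)+\theta f_1(0)f_2(0)$ with $\theta=0$, $\foh$ and $1$.
\end{lem}

\begin{proof}
Inserting $K(x)=\int_{-1/2}^{1/2}e^{2\pi iax}da$, we find $\int f(x)K(2x)dx=\foh f(0)$ and
\begin{align*}
\iint f_1(x)f_2(y)K(x\pm y)^2&=\int(1-|u|)\hfo\hft=\widehat{f_1f_2}(0)-\foh V,\\
\iint f_1(x)f_2(y)K(x-y)K(x+y)&=\foh\iint_{|u|+|v|\le1}\hfo(u)\hft(v)=\foh f_1(0)f_2(0).
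\end{align*}
So the determinants of $K_+$ give $\mu_0$ and $Q_0$, and those of $K_-$ give $\mu_{-1}$ and $Q_{-1}$. The $\delta_0$ terms add $f(0)$ at level one and $f_1(0)\mu_{-1}(f_2)+f_2(0)\mu_{-1}(f_1)$ at level two. Now use \eqref{eqrzeros} with $r=-1$.
\end{proof}

\section{Expansions for the $1$- and $2$-Level Densities}\label{secexp}

\subsection{Reduction to Sums over a Single Zero}

Consider the sums over the zeros of $E_t$ at its own scale and at the common scale:
\[
D_{1,t}(f)=\sum_jf\Big(\lambda_t\frac{L\gamma_t^{(j)}}{2\pi}\Big),\qquad Z_t(f)=\sum_jf\Big(\frac{L\gamma_t^{(j)}}{2\pi}\Big).
\]
The condition $j_2=\pm j_1$ has two solutions for each $j_1\ne0$ and one for $j_1=0$. The index $0$ occurs exactly when $\epsilon_t=-1$. Since the test functions are even,
\begin{align}
D_{1,\cF}(f)&=\av{D_{1,t}(f)}{\cF},\nonumber\\
D_{2,\cF}(f_1,f_2)&=\av{D_{1,t}(f_1)D_{1,t}(f_2)-2D_{1,t}(f_1f_2)}{\cF}+N(\cF,-1)f_1(0)f_2(0).\label{eqexpand}
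\end{align}
Following \cite{Mil2}, the \emph{non-family densities} $D^{(r)}_{1,\cF}$ and $D^{(r)}_{2,\cF}$ are obtained by removing $r$ central zeros from each sum in \eqref{eqexpand}. That is, every $D_{1,t}(f)$ is replaced by $D_{1,t}(f)-rf(0)$.

\subsection{Expansion at the Common Scale}

Define
\begin{equation}\label{eqX}
X_p(t;f)=-\frac{2u_p}{p}\Big[a_t(p)\hf(u_p)+\Big(\frac{a_t(p)^2}{p}-2\Big)\hf(2u_p)\Big],\quad S_t(f)=\sum_{p>L}X_p(t;f).
\end{equation}
The function $X_p$ has period $p$ in $t$ and is $O(p^{-1/2})$. If $f$ has support $\sigma$, then $X_p$ vanishes for $p>N^{m\sigma}$.

\begin{lem}[Expansion of $Z_t$]\label{lemexp}
For large $N$, uniformly over all integers $t\in[N,2N]$, good or not,
\[
Z_t(f)=\lambda_t\hf(0)+S_t(f)+O(L^{-1/2}).
\]
In particular $Z_t(f)=S_t(f)+O(1)$.
\end{lem}

\begin{proof}
In \eqref{eqef} the terms with $k\ge3$ contribute $O(1/L)$. If $p\nmid\Delta(t)$, the terms with $k=1,2$ add up to $X_p(t;f)$. For any $p$, both those terms and $X_p$ are $O(u_p/\sqrt p)$. Hence the primes with $p\le L$ or $p\mid\Delta(t)$ cause an error
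\[
\ll\frac1L\sum_{p\le L}\frac{\log p}{\sqrt p}+\frac{\log|\Delta(t)|}{L^{3/2}}\ll L^{-1/2}.
\]
Finally $\lambda_t\ll1$, because $C(t)$ divides $\Delta(t)$.
\end{proof}

\section{Calculation of the $1$- and $2$-Level Densities}\label{seccalc}

\subsection{Moments in a Fixed Progression}

Let $\E$ denote the mean of a periodic function of $t$ over a full period. By the Chinese Remainder Theorem, the $X_p$ for distinct primes are independent with respect to $\E$.

\begin{lem}[Completing the Sums]\label{lemcomplete}
Fix $a$ and $q\ge1$. If $f_1,\dots,f_k$ have supports with $\sigma_1+\dots+\sigma_k<\frac2{3m}$, then
\[
\av{S_t(f_1)\cdots S_t(f_k)}{a+q\Z}=\E\big[S_t(f_1)\cdots S_t(f_k)\big]+o(1).
\]
\end{lem}

\begin{proof}
Take $N$ so large that $L>q$, and expand the product. A term $\prod_iX_{p_i}(t;f_i)$, with the $p_i$ not necessarily distinct, has period $P=p_1\cdots p_k$ and size $O(P^{-1/2})$. As $P$ is prime to $q$, any $P$ consecutive members of $a+q\Z$ form a complete residue system modulo $P$. After removing complete systems, fewer than $P$ values of $t$ remain. So the two means of this term differ by $O(qP^{1/2}/N)$. The total error is
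\[
\ll\frac qN\prod_{i=1}^k\ \sum_{p\le N^{m\sigma_i}}p^{1/2}\ \le\ qN^{-1+\frac{3m}2(\sigma_1+\dots+\sigma_k)}=o(1).\qedhere
\]
\end{proof}

\begin{lem}[Complete Moments]\label{lemmoments}
For test functions of any support,
\[
\E S_t(f)\to(r+\foh)f(0),\qquad \operatorname{Cov}\big(S_t(f_1),S_t(f_2)\big)\to V(f_1,f_2),\qquad \E\big[S_t(f)^4\big]\ll1.
\]
\end{lem}

\begin{proof}
By \eqref{eqX},
\[
\E X_p=\frac{2u_p}p\Big[-\frac{A_1(p)}p\hf(u_p)+\Big(2-\frac{A_2(p)}{p^2}\Big)\hf(2u_p)\Big].
\]
The two coefficients in the bracket have means $r$ and $1$, by Theorems \ref{thmrs} and \ref{thmmichel}. Lemma \ref{lemprimes} gives
\[
\E S_t(f)\to2r\int_0^\infty\hf(u)\,du+2\int_0^\infty\hf(2u)\,du=(r+\foh)f(0).
\]
The same coefficients are bounded, so
\[
Y_p:=X_p-\E X_p=-\frac{2u_p}{p}\big[a_t(p)\hf(u_p)+O(1)\big].
\]
By independence the covariance is
\[
\sum_{p>L}\E\big[Y_p(t;f_1)Y_p(t;f_2)\big]=\sum_{p>L}\frac{4u_p^2}{p}\Big[\frac{A_2(p)}{p^2}\hfo(u_p)\hft(u_p)+O(p^{-1/2})\Big].
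\]
The error terms sum to $O(L^{-2})$. By Lemma \ref{lemprimes} the rest tends to $4\int_0^\infty u\hfo\hft\,du=V$. Finally, independence and $Y_p\ll1$ give
\[
\E\Big[\Big(\sum_{p>L}Y_p\Big)^4\Big]\le3\Big(\sum_{p>L}\E Y_p^2\Big)^2+\sum_{p>L}\E Y_p^4\ll1.
\]
As $\E S_t(f)$ is bounded, the third claim follows.
\end{proof}

\subsection{A Positive Majorant}

\begin{lem}[Majorant]\label{lemmajorant}
Given a test function $f$ and $\eta>0$, there is a test function $g$ of support $\eta$ such that, for all real $y$ and all $\lambda\in[\foh,2]$,
\begin{equation}\label{eqmajorant}
|f(y)|\le g(y),\qquad|f(\lambda y)-f(y)|\le|\lambda-1|\,g(y).
\end{equation}
\end{lem}

\begin{proof}
The function
\[
H(x)=\max\big\{|f(\lambda y)|+|yf'(\lambda y)|:\ |y-x|\le1,\ \foh\le\lambda\le2\big\}
\]
is continuous and even, and decays faster than any power of $|x|$. Choose a test function $\phi\ge0$ of support $\eta$ with $\int_{-1}^1\phi=1$; a multiple of the square of a non-zero test function of support $\eta/2$ will do. Then $g=H*\phi$ is even and Schwartz, and $\widehat g=\widehat H\widehat\phi$ is supported in $(-\eta,\eta)$. For all $\lambda\in[\foh,2]$,
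\[
g(y)\ge\min_{|x-y|\le1}H(x)\ge|f(\lambda y)|+|yf'(\lambda y)|.
\]
Taking $\lambda=1$ gives the first inequality. The Mean Value Theorem in $\lambda$ gives the second.
\end{proof}

The next statement is the key to the proof, because it places no restriction on the support.

\begin{cor}[Fourth Moments]\label{corfourth}
For every test function $f$, both $\av{Z_t(f)^4}{\Z}$ and $\av{S_t(f)^4}{\Z}$ are bounded.
\end{cor}

\begin{proof}
Take the majorant $g$ with $\eta=\frac1{7m}$, so that $4\eta<\frac2{3m}$. Lemmas \ref{lemcomplete} and \ref{lemmoments} give $\av{S_t(g)^4}{\Z}\ll1$. Under GRH the $\gamma_t^{(j)}$ are real, so \eqref{eqmajorant} and Lemma \ref{lemexp} give
\[
|Z_t(f)|\le Z_t(g)=S_t(g)+O(1).
\]
This proves the first bound. The second follows from $S_t(f)=Z_t(f)+O(1)$.
\end{proof}

\subsection{$1$- and $2$-Level Densities}

\begin{thm}[Rational Surfaces Density Theorem]\label{thmmain}
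Let $\cE$ be a rational elliptic surface of rank $r$ over $\Q(T)$ with non-constant $j$-invariant. Assume GRH. If $\Delta$ has an irreducible factor of degree at least $4$, assume also the ABC or Square-Free Sieve Conjecture. Let $f_i$ be test functions of support $\sigma_i$.

\begin{enumerate}
\item The good integers have positive density. For each good $t_0$ there is a $c\ge1$ such that $C(t)$ agrees with a polynomial of degree $m$ at all large good $t\equiv t_0\bmod c$.

\item If $\sigma_1<\frac2{3m}$, then
\begin{align*}
D^{(r)}_{1,\cF}(f_1)&=\hfo(0)+\foh f_1(0)+o(1),\\
D_{1,\cF}(f_1)&=\hfo(0)+\foh f_1(0)+rf_1(0)+o(1).
\end{align*}

\item If $\sigma_1+\sigma_2<\frac2{3m}$, then
\begin{align*}
D^{(r)}_{2,\cF}(f_1,f_2)={}&\prod_{i=1}^2\Big[\widehat{f_i}(0)+\foh f_i(0)\Big]+2\int_{-\infty}^\infty|u|\hfo(u)\hft(u)\,du\\
&-2\widehat{f_1f_2}(0)-f_1(0)f_2(0)+N(\cF,-1)f_1(0)f_2(0)+o(1),\\
D_{2,\cF}(f_1,f_2)={}&D^{(r)}_{2,\cF}(f_1,f_2)+(r^2-r)f_1(0)f_2(0)\\
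&+r\hfo(0)f_2(0)+rf_1(0)\hft(0)+o(1).
\end{align*}

\item For any $c\ge1$ and any good $t_0$, the same formulas hold for the curves $E_{ct+t_0}$ with $t\in[N,2N]$ and $ct+t_0$ good.
\end{enumerate}

The non-family $1$-level density is thus orthogonal. The non-family $2$-level density is that of $\soe$, $O$ or $\soo$ when $N(\cF,-1)$ tends to $0$, $\foh$ or $1$.
\end{thm}

\begin{proof}
Part (1) is contained in Lemmas \ref{lemsieve} and \ref{lemcond}. For (2) and (3), let $f$ have support less than $\frac2{3m}$, and let $\sigma_1+\sigma_2<\frac2{3m}$.

\emph{The sieve.} By Corollary \ref{corfourth} and Cauchy--Schwarz, $S_t(f)$ and $S_t(f_1)S_t(f_2)$ have bounded mean square on $[N,2N]$. By Lemmas \ref{lemcomplete} and \ref{lemmoments}, their means on a fixed progression tend to limits which do not depend on the progression. Lemma \ref{lemsieve} transfers these limits to $\cF$:
\begin{align}
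\av{S_t(f)}{\cF}&\to(r+\foh)f(0),\nonumber\\
\av{S_t(f_1)S_t(f_2)}{\cF}&\to(r+\foh)^2f_1(0)f_2(0)+V(f_1,f_2).\label{eqsieved}
\end{align}

\emph{The conductors.} Let $g$ be a majorant of $f$. For $t\in\cF$ we have $\lambda_t=1+O(1/L)$, so summing the second inequality of \eqref{eqmajorant} over the zeros gives $D_{1,t}(f)-Z_t(f)\ll Z_t(g)/L$. With Lemma \ref{lemexp} this yields
\[
D_{1,t}(f)=\hf(0)+S_t(f)+R_t(f),\qquad R_t(f)\ll L^{-1/2}\big(1+Z_t(g)\big).
\]
Since $|\cF|\gg N$, Corollary \ref{corfourth} gives $\av{R_t(f)^2}{\cF}\ll1/L$ and $\av{S_t(f)^2}{\cF}\ll1$. The same holds for $f_1$ and $f_2$. By Cauchy--Schwarz, the terms involving $R_t$ contribute $o(1)$ to the two means below, and \eqref{eqsieved} gives
\begin{equation}\label{eqfinal}
\av{D_{1,t}(f)}{\cF}\to\mu_r(f),\qquad\av{D_{1,t}(f_1)D_{1,t}(f_2)}{\cF}\to\mu_r(f_1)\mu_r(f_2)+V(f_1,f_2).
\end{equation}

\emph{The densities.} The product $f_1f_2$ has support $\sigma_1+\sigma_2$, so the first limit in \eqref{eqfinal} applies to it. Substituting into \eqref{eqexpand}, we obtain
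\[
D_{1,\cF}=\mu_r+o(1),\qquad D_{2,\cF}=Q_r+N(\cF,-1)f_1(0)f_2(0)+o(1).
\]
Subtracting $rf(0)$ from each $D_{1,t}(f)$ changes $\mu_r$ to $\mu_0$ in \eqref{eqfinal} and leaves $V$ alone. So the non-family densities obey the same formulas with $r=0$. By \eqref{eqdefs} and \eqref{eqrzeros} this proves (2) and (3), and Lemma \ref{lemkernels} identifies the groups.

For (4), apply (2) and (3) to the family $\cE(cT+t_0)$ with the polynomial $D(cT+t_0)$. The substitution preserves the hypotheses, $r$ and $m$. It preserves $B$ because $t_0$ is good.
\end{proof}

In \cite{Mil2} one fixes a progression on which $v_p(D(ct+t_0))$ is constant for finitely many exceptional $p$, and requires $p^2\nmid D(ct+t_0)$ for all other $p$. Whenever it is non-empty, this set of $t$ is exactly our good set for $\cE(cT+t_0)$ and $D(cT+t_0)$. Theorem \ref{thmmain} therefore applies to all such sieved families.

\begin{rek}[Distribution of Signs]
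The statement in \cite{Mil2} also quotes a criterion of Helfgott for $N(\cF,-1)\to\foh$. As noted in \cite[\S2.2]{Mil2}, the criterion rests on a further conjecture of Chowla type. Its precise form is as follows. Suppose that $M=\prod_{e_F=1}F$ is non-constant, that the Square-Free Sieve holds, and that the Liouville function of $M(t)$ has mean zero on every progression. Then $\epsilon_t$ has mean zero on every progression \cite[Main Theorem 1]{He}. Under these hypotheses Lemma \ref{lemsieve}, with $h_N(t)=\epsilon_t$, gives $N(\cF,-1)\to\foh$, and the group is $O$.
\end{rek}

\begin{rek}[Family Zeros]
By Silverman's Specialization Theorem and the Birch and Swinnerton-Dyer conjecture, $E_t$ should have at least $r$ central zeros for large $t$. This accounts for the terms in $r$. We have followed \cite{Mil2} in keeping the sign term of \eqref{eqexpand} when these zeros are removed. If one deletes them and then relabels the remaining zeros, $\epsilon_t$ is replaced by $(-1)^r\epsilon_t$, which exchanges $\soe$ and $\soo$ for odd $r$; compare \cite[\S1]{SST}.
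\end{rek}

\section{Examples}

Both families below are taken from \cite[\S6]{Mil2}. In each the sieve is unconditional, so only GRH is assumed.

\subsection{A Constant Sign Family}

Washington's family $y^2=x^3+Tx^2-(T+3)x+1$ has $\Delta=16(T^2+3T+9)^2$. The reduction at the quadratic factor is additive, so $m=4$. For odd $p$, summing first over $t$ leaves only $x=0$ and $x=1$, and gives $A_1(p)=-p\big(1+(\frac{-1}p)\big)$. Hence $r=1$. Every integer fibre has odd sign \cite{Ri}. The non-family $2$-level density is therefore that of $\soo$ for $\sigma_1+\sigma_2<\frac16$.

\subsection{A Family with Multiplicative Reduction}

The family $y^2=x^3+Tx^2+1$ has $\Delta=-16(4T^3+27)$ and $c_4=16T^2$, so $m=3$. Here $A_1(p)=-p$ for odd $p$, and $r=1$. The formulas of Theorem \ref{thmmain} hold for total support less than $\frac29$, on the set of all $t\in[N,2N]$ with $4t^3+27$ square-free.

\section{Summary and Future Work}

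Under GRH, a moment bound for test functions of very small support implies the same bound for all test functions. This makes the densities insensitive to small changes of scale and to sets of parameters of small density. It is then enough to calculate at one scale and in fixed progressions.

Rationality was used only for Theorem \ref{thmrs}, so the proof applies to any family with non-constant $j$-invariant for which $-A_1(p)/p$ has mean $r$. The restriction on the support comes only from the trivial estimate for incomplete sums in Lemma \ref{lemcomplete}. Any improvement of that lemma for $k=1,2$ would extend the formulas of Theorem \ref{thmmain} to the same range.

\appendix

\section{Sieving to Good Parameters}\label{appsieve}

\begin{proof}[Proof of Lemma \ref{lemsieve}]
The condition $p^2\mid D(t)/B$ depends only on $t$ modulo a power of $p$. Let $\rho_p$ be its density. The maximality of $B$ gives $\rho_p<1$. For large $p$ the polynomial $D$ is separable modulo $p$. It then has at most $\deg D$ roots modulo $p^2$, and $p$ divides at most one of the values $F(t)$. In particular $\rho_p\ll p^{-2}$, so $\delta=\prod_p(1-\rho_p)>0$.

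Fix a large $y$, and let $\mathcal G_y$ be the set of $t$ with $p^2\nmid D(t)/B$ for all $p\le y$. This is a finite union of progressions, of density $\delta_y=\prod_{p\le y}(1-\rho_p)$, and it contains every good $t$. If $t\in\mathcal G_y$ is not good, then $p^2\mid F(t)$ for some $F$ and some $p>y$. By the Square-Free Sieve, the number of such $t$ in $[N,2N]$ is at most
\[
\deg D\sum_{y<p\le N}\Big(\frac N{p^2}+1\Big)+o(N)\ll\frac Ny+o(N).
\]
The sum of $h_N$ over $\mathcal G_y\cap[N,2N]$ is $(\delta_y\ell+o(1))N$ by hypothesis. Applying Cauchy--Schwarz to the terms that are not good, we get
\[
\limsup_{N\to\infty}\Big|\frac1N\sum_{t\in\cF}h_N(t)-\delta_y\ell\Big|\ll y^{-1/2},
\]
with a constant independent of $y$. Letting $y\to\infty$ shows that $\frac1N\sum_{t\in\cF}h_N(t)\to\delta\ell$. The case $h_N=1$ gives $|\cF|\sim\delta N$, and dividing finishes the proof.
\end{proof}

\section{Computing the Conductors $C(t)$}\label{appcond}

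We recall the standard criterion \cite[Chapter VII]{Si1}, \cite[\S IV.10]{Si2}. Let $v$ be a discrete valuation of residue characteristic other than $2$ and $3$. An integral equation $y^2=x^3+U_4x+U_6$ of discriminant $\Delta_0$ is minimal if and only if $v(U_4)<4$ or $v(U_6)<6$. In that case the reduction is good if $v(\Delta_0)=0$, multiplicative if $v(\Delta_0)>0=v(U_4)$, and additive otherwise. The conductor exponents are $0$, $1$ and $2$ respectively.

\begin{proof}[Proof of Lemma \ref{lemcond}]
Start with $U_4=-27c_4$ and $U_6=-54c_6$, and divide the pair by $(F^4,F^6)$ for as long as this is possible for some $F$. This gives an equation for $\cE$ over $\Z[T]$ which is minimal at every $F$. Its fibre is $E_t$ whenever $\Delta(t)\ne0$, and its discriminant $\Delta_0$ is a constant times a product of powers of the $F$.

If $m=0$, then $\Delta_0$ is a non-zero constant. The pair $(U_4,U_6)$ then maps the line to the genus one curve $-16(4X^3+27Y^2)=\Delta_0$, and so is constant. This is impossible, since $j$ is non-constant.

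Let $\cP$ be the finite set of primes which divide $6B$, the content of one of $U_4,U_6,\Delta_0,D$, or the resultant of two distinct primitive irreducible factors of $U_4U_6D$. Let $t$ be good and $p\notin\cP$. If $p\nmid D(t)$, then $p\nmid C(t)$. Otherwise $v_p(F(t))=1$ for one $F$, and $p$ divides the value of no other irreducible factor of $U_4U_6D$. Hence
\[
v_p(W(t))=\operatorname{ord}_FW\qquad\text{for }W=U_4,\ U_6,\ \Delta_0.
\]
The criterion gives the same answer at $p$ as at $F$, so $v_p(C(t))=e_F$. This proves the formula for $C(t)$, with
\[
\kappa(t)=\prod_{p\in\cP}p^{\,v_p(C(t))-\sum_Fe_Fv_p(F(t))}.
\]
For good $t$ we have $v_p(F(t))\le v_p(B)+1$, and so $v_p(C(t))\le v_p(\Delta(t))\ll1$. Thus $\kappa$ takes finitely many values.

Finally, fix a good $t_0$ and $p\in\cP$. Since $F(t_0)\ne0$, each $v_p(F(t))$ is constant for $t$ near $t_0$ in $\Z_p$. Tate's algorithm \cite[\S IV.9]{Si2} computes $v_p(C(t_0))$ by finitely many changes of coordinates and finitely many tests, each of which involves the coefficients only modulo a power of $p$. For $t$ close enough to $t_0$, the same changes of coordinates can be made and the tests have the same outcomes. So $v_p(C(t))=v_p(C(t_0))$, and we may take for $c$ a large power of $\prod_{p\in\cP}p$.
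\end{proof}

\section{Weighted Sums over Primes}\label{appprimes}

\begin{proof}[Proof of Lemma \ref{lemprimes}]
Partial summation gives $\sum_{p\le x}c_p\frac{\log p}p=c\log x+o(\log x)$. Hence
\[
\Phi_L(u):=\sum_{L<p\le e^{uL}}c_p\frac{u_p}p\ \longrightarrow\ cu,
\]
uniformly for bounded $u\ge0$. The sum in the lemma equals $-\int_0^\infty h'(u)\Phi_L(u)\,du$. This tends to $-c\int_0^\infty uh'(u)\,du=c\int_0^\infty h(u)\,du$.
\end{proof}

\end{document}
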